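\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A Short Construction of the Quantized\\
\(SU(3)\)-Invariant Einstein Metrics on \(S^7\)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Siffert has shown that the adjoint action of \(SU(3)\) on \(S^7\) preserves
an infinite sequence of Einstein metrics. Their singular orbits shrink with
asymptotic ratio \(e^{-2\pi/\sqrt{15}}\), and they degenerate to a sine cone
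with a Ricci-flat bubble at each end. We give a short proof of this theorem,
including the quantization law and the curvature asymptotics.

We treat the shape of the principal orbit as a damped particle whose
potential has a saddle at the K\"ahler--Einstein metric of the flag manifold.
The bubble is a trajectory that comes to rest on the saddle, and the compact
metrics are trajectories that stay close to it. One comparison function shows
that the latter approach the saddle exponentially, and a Pr\"ufer angle then
counts them. No inner--outer matching is needed.
\end{abstract}

\section{Introduction}

Infinite sequences of Einstein metrics on a sphere that share one symmetry
group are rare. B\"ohm~\cite{Bohm98} found such sequences in dimensions five
to nine, for metrics with two unknown functions. Siffert~\cite{Siffert}
recently found one on \(S^7\) with three unknown functions. The aim of this
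paper is to derive her theorem from a few elementary ODE estimates.

Let \(SU(3)\) act by conjugation on the unit sphere
\(S^7\subset\mathfrak{su}(3)\). The principal orbits are flag manifolds
\(SU(3)/T^2\). There are two singular orbits \(\mathbb{CP}^2\), with normal
bundle \(M_*=SU(3)\times_{U(2)}\mathbb R^3\). The Einstein metrics we consider
are specified at a singular orbit by a size \(b\) and an anisotropy \(\beta\);
see \eqref{eq:data}. Let \(h_2\) be the K\"ahler--Einstein metric on
\(SU(3)/T^2\) with \(f_1=f_2=1/\sqrt5\) and \(f_3=\sqrt{2/5}\) in the notation
of \eqref{eq:metric}, and put \(\omega=\sqrt{15}/2\).

\begin{theorem}[Main theorem]\label{thm:main}
Let \(c_*<0\) be the Ricci-flat threshold of
Proposition~\ref{prop:threshold}. The Ricci-flat solution with
\((b,\beta)=(1,c_*)\) is a complete metric \(g_*\) on \(M_*\), asymptotic to
the cone \(dr^2+r^2h_2\). There are pairwise non-isometric smooth
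\(SU(3)\)-invariant metrics \(g_n\), \(n\ge n_0\), on \(S^7\) with
\(\Ric(g_n)=6g_n\) and singular data \((b_n,\beta_n)\), such that the following
hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(b_n\to0\), \(\beta_n\to c_*\), and for some constant \(\theta_*\)
\[
 \omega\log\frac1{b_n}=n\pi+\theta_*+o(1).
\]
In particular \(b_{n+1}/b_n\to e^{-2\pi/\sqrt{15}}\).
\item For points \(p_n^\pm\) on the two singular orbits,
\((S^7,b_n^{-2}g_n,p_n^\pm)\to(M_*,g_*,p_*)\) in the pointed smooth
Cheeger--Gromov sense, with \(p_*\) on the zero section.
\item \(g_n\to dt^2+\sin^2t\,h_2\) in
\(C^\infty_{\mathrm{loc}}((0,\pi)\times SU(3)/T^2)\).
\item \(b_n^2\sup_{S^7}|\Rm(g_n)|\) converges to a positive finite limit. In
particular \(\sup|\Rm(g_n)|\) lies between two positive multiples of
\(b_n^{-2}\).
\item At either singular orbit, the sectional curvature \(K^{(n)}\) of a plane
spanned by the radial direction and a vector in the third isotropy summand
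satisfies
\[
 b_n^2K^{(n)}\longrightarrow-\frac{1+2c_*^2}{2},
 \qquad
 \frac{|K^{(n+1)}|}{|K^{(n)}|}\longrightarrow e^{4\pi/\sqrt{15}}.
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{Siffert}, with one difference of definition. The
threshold is a parameter at which the Ricci-flat solutions switch from one
side of the cone to the other. In \cite{Siffert} it is introduced as the end
of an interval of parameters on the first side, and Lemma~6.1 there asserts
that the switch occurs at that end. We define it as the supremum of the
parameters on the second side. That assertion makes the two numbers equal. We
neither use it nor reprove it; see Remark~\ref{rem:threshold}.

\subsection{The shooting problem and the mechanism}

We describe a principal orbit by its volume radius \(\rho\) and two shape
coordinates \((y,z)\), which vanish at \(h_2\). The Weyl reflection that will
close the metric fixes \(y\) and reverses \(z\). While the volume increases,
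\((y,z)\) moves with friction in the potential given by normalized scalar
curvature. The origin is a saddle, unstable in \(y\) and oscillatory in \(z\).

The K\"ahler metrics \(f_3^2=f_1^2+f_2^2\) form a ridge of this potential, and
its lowest point is the saddle. A Ricci-flat solution with \(\beta<0\) can
cross the ridge, or it can lose too much energy ever to cross it. Both
alternatives are open and both occur. A borderline solution has to converge
to the saddle, and this is the threshold.

For small \(b>0\) we follow a nearby Einstein solution until it leaves a fixed
neighborhood of the saddle or reaches its orbit of maximal volume. We record
\(y'\) and the Pr\"ufer angle of \(z\) at that moment. A solution that leaves
has \(y'\ne0\). So \(y'=0\) forces the solution to have stayed, and it also
provides a Neumann condition. The maximum principle then gives exponential
decay along the whole interval, uniformly in \(b\). It follows that the angle
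equals \(\omega\log(1/b)+O(1)\), and the metric closes each time the angle
passes a multiple of \(\pi\).

\paragraph{Earlier work.}
The theorem and the outline of the construction are due to
Siffert~\cite{Siffert}. We keep from her paper the reflection at the orbit of
maximal volume, the idea of a threshold, the limit of large anisotropy, the
use of analyticity to isolate the threshold, the homogeneity of the equation
for \(z\), and the Poincar\'e--Miranda theorem as the last step. No result of
that paper is assumed.

Closing a metric by reflection after counting rotations about a cone goes
back to B\"ohm~\cite{Bohm98}. For recent developments see
\cite{NW,SiffertProducts}. Our energy \(E\) is B\"ohm's monotone
functional~\cite{Bohm99}. Chi~\cite{Chi} studied the Ricci-flat family, and the
hypersurface \(f_3^2=f_1^2+f_2^2\) is a face of his invariant region. Stopping
orbits at a transverse exit is Wa\.zewski's classical device.

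Two parts of the argument differ from \cite{Siffert}. The threshold is
obtained from the energy barrier and two pointwise inequalities. These replace
Chi's invariant region and entrance zone, the fourth-order contact
calculation and the ejection estimate. Lemma~\ref{lem:passage} replaces the
response, shadowing and matching analysis of \cite[Sections~4--7]{Siffert}.
The estimates there hold on whole parameter rectangles, whereas we need decay
only for solutions that already satisfy one closing condition. Apart from
textbook theorems, we import only the standard Einstein equations and
smoothness criterion for this group diagram.

\paragraph{Organization of the paper.}
Section~2 derives the particle system. Section~3 constructs the threshold,
and Section~4 studies solutions that come close to its cone. Section~5
produces the metrics and proves the quantization law. Section~6 determines
their limits and completes the proof.

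\section{The invariant Einstein problem}

\subsection{Metric and singular data}

Let \(\mathfrak m_1,\mathfrak m_2\) be the root planes of the simple roots of
\(\mathfrak{su}(3)\), and let \(\mathfrak m_3\) be that of the highest root.
Let \(Q_i\) be the restriction to \(\mathfrak m_i\) of the bi-invariant metric
for which the fibre \(U(2)/T^2\) tangent to \(\mathfrak m_1\) is a unit sphere.
We consider
\begin{equation}\label{eq:metric}
 g=dt^2+f_1^2Q_1+f_2^2Q_2+f_3^2Q_3
\end{equation}
with singular data
\begin{equation}\label{eq:data}
 f_1(0)=0,\quad \dot f_1(0)=1,\qquad
 f_2(0)=f_3(0)=b,\quad \dot f_2(0)=-\dot f_3(0)=\beta .
\end{equation}
Dots denote \(d/dt\). Put \(L_i=\dot f_i/f_i\), \(H=2\sum L_i\) and
\(|L|^2=2\sum L_i^2\). The orbits have Ricci eigenvalues and scalar curvature
\begin{equation}\label{eq:ricci}
 r_i=\frac1{f_i^2}+\frac{f_i^4-(f_j^2-f_l^2)^2}{4f_1^2f_2^2f_3^2}
 \quad(\{i,j,l\}=\{1,2,3\}),\qquad \Scal=2\sum r_i .
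\end{equation}
The equation \(\Ric(g)=\Lambda g\) is equivalent to
\begin{gather}
 \dot L_i+HL_i=r_i-\Lambda,\label{eq:einstein}\\
 \mathcal C:=\Scal-H^2+|L|^2-5\Lambda=0;\label{eq:constraint}
\end{gather}
see \cite{EW} and \cite[Section~2.1]{Chi}. Together these give
\(\dot H=-|L|^2-\Lambda\).

We solve the singular initial-value problem in a form that also covers the
limit \(\beta\to-\infty\). Write
\[
 f_1=te^{a},\quad f_2=be^{m-\delta/2},\quad f_3=be^{m+\delta/2},
 \qquad k=-2\beta/b,\quad \mu=b^{-2}.
\]
With \(D=t\,d/dt\) and \(\mathcal Du=Du+(1+2Da+4Dm)u\), the equations
\eqref{eq:einstein} become
\begin{equation}\label{eq:germ}
\begin{aligned}
 \mathcal D(1+Da)&=e^{-2a}(1-\sinh^2\delta)
      +\tfrac14\mu^2t^4e^{2a-4m}-\Lambda t^2,\\
 \mathcal D(Dm)&=\tfrac32\mu t^2e^{-2m}\cosh\delta
      -\tfrac14\mu^2t^4e^{2a-4m}-\Lambda t^2,\\
 \mathcal D(D\delta)&=e^{-2a}\sinh2\delta-3\mu t^2e^{-2m}\sinh\delta .
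\end{aligned}
\end{equation}

\begin{lemma}[Singular germs]\label{lem:germ}
For every \((k,\mu,\Lambda)\in\mathbb R^3\), the system \eqref{eq:germ} has a
unique analytic solution with \(a,m\) even, \(\delta\) odd, \(a(0)=m(0)=0\) and
\(\dot\delta(0)=k\). It is jointly analytic in \((t,k,\mu,\Lambda)\). For
\(\mu>0\) it defines a smooth Einstein metric near the zero section of
\(M_*\), which depends smoothly on the parameters.
\end{lemma}

\begin{proof}
At \(k=\mu=\Lambda=0\), the linearization of \eqref{eq:germ} about zero is
\[
 (a,m,\delta)\longmapsto
 \bigl((D+1)(D+2)a+4Dm,\ D(D+1)m,\ (D-1)(D+2)\delta\bigr).
\]
It is invertible on the coefficients of \(t^j\) for each \(j\ge2\), which gives
uniqueness. Let \(\mathcal B\) be the Banach space of triples of power series
of order at least two, with parities (even, even, odd) and absolutely summable
coefficients. The linearization is an isomorphism from
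\(\{u:D^2u\in\mathcal B\}\) onto \(\mathcal B\). Absolutely summable series form
a Banach algebra, so \eqref{eq:germ} is an analytic \(\mathcal B\)-valued
equation for \(u=(a,m,\delta-kt)\). The analytic implicit function theorem
solves it on \(|t|<1\) for small parameters. The substitution
\(t\mapsto\tau t\) changes the parameters to
\((\tau k,\tau^2\mu,\tau^2\Lambda)\), so all values are covered. Away from
\(t=0\) the system is regular, and analyticity persists as long as the
solution exists.

From \eqref{eq:einstein} and \(\frac{d}{dt}\Scal=-4\sum r_iL_i\) we get
\(\dot{\mathcal C}=-2H\mathcal C\). Hence \((f_1f_2f_3)^4\mathcal C\) is
constant. It is \(O(t^2)\) at \(t=0\), so \(\mathcal C=0\).

The tensors \(dt^2+t^2Q_1\), \(t^4Q_1\), \(Q_2+Q_3\) and \(t(Q_3-Q_2)\) are
smooth on \(M_*\). This is \cite[Lemma~1.1]{EW}, worked out for this bundle in
\cite[Section~2.2]{Chi}. By the parities, \(g\) is a linear combination of them
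with coefficients analytic in \(t^2\) and in the parameters.
\end{proof}

The second equation in \eqref{eq:germ} gives
\(\ddot m(0)=\mu/2-\Lambda/3\). So the radial curvature through
\(\mathfrak m_3\) at the singular orbit is
\begin{equation}\label{eq:K}
 -\frac{\ddot f_3(0)}{f_3(0)}=-\ddot m(0)-\frac{k^2}4
 =\frac\Lambda3-\frac{1+2\beta^2}{2b^2}.
\end{equation}

\subsection{The damped particle and the closing conditions}

Define \(\rho,y,z\) and \(S\) by
\[
 f_{1}=\frac{\rho\,e^{-y/3+z/2}}{\sqrt5},\quad
 f_{2}=\frac{\rho\,e^{-y/3-z/2}}{\sqrt5},\quad
 f_3=\sqrt{\tfrac25}\,\rho\,e^{2y/3},\quad
 S=\frac{f_1^2+f_2^2}{f_3^2}=e^{-2y}\cosh z .
\]
Since \(\rho^2f_3^2/(f_1f_2)^2=10e^{8y/3}\), formula \eqref{eq:ricci} gives
\begin{equation}\label{eq:potential}
\begin{aligned}
 \sigma&:=\rho^2\Scal=5e^{8y/3}(6S-S^2-1)+10e^{-4y/3},\\
 Y&:=\rho^2\bigl(r_3-\tfrac12(r_1+r_2)\bigr)
     =\tfrac52e^{8y/3}(2-3S-S^2)+5e^{-4y/3},\\
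 \rho^2(r_1-r_2)&=-\gamma z,\qquad
 \gamma:=5e^{2y/3}(3-S)\frac{\sinh z}{z}.
\end{aligned}
\end{equation}
Near the origin,
\begin{equation}\label{eq:taylor}
\begin{gathered}
 \sigma=30-\tfrac{20}3y^2+10z^2+O(|y|^3+|z|^3),\\
 Y=5y+O(y^2+z^2),\qquad \gamma=10+O(|y|+|z|).
\end{gathered}
\end{equation}

Let a prime denote \(d/ds\), where \(ds=dt/\rho\), and put
\[
 X=(y,z,y',z'),\qquad q=\dot\rho=\frac{\rho'}{\rho},\qquad
 \kappa=\tfrac43y'^2+z'^2,\qquad \lambda=\frac{\Lambda\rho^2}6 .
\]
These quantities are invariant under homotheties. We have \(H=6q/\rho\),
\(|L|^2=H^2/6+\kappa/\rho^2\), and \(\rho^2(\ddot u+H\dot u)=u''+5qu'\) for any
function \(u\). Differences of the equations \eqref{eq:einstein}, together with
the formula for \(\dot H\), give
\begin{equation}\label{eq:particle}
 y''+5qy'=Y,\qquad z''+5qz'=-\gamma z,\qquad q'=-\frac\kappa6-\lambda .
\end{equation}
The constraint \eqref{eq:constraint} and its derivative read
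\begin{equation}\label{eq:energy}
 E:=\sigma+\kappa=30(q^2+\lambda),\qquad E'=-10q\kappa .
\end{equation}
Substituting \(\lambda=E/30-q^2\) makes \eqref{eq:particle} an analytic
autonomous system for \((X,q)\in\mathbb R^5\), the same for every \(\Lambda\).
The cone over \(h_2\) is the equilibrium \(X=0\), \(q=1\). The sine cone is the
orbit \(X=0\), \(q=-\tanh s\).

\begin{lemma}[The ridge]\label{lem:ridge}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(S=1\), then \(\sigma\ge30\).
\item On an open interval on which \(S<2\), the function \(S\) cannot attain a
maximum \(\ge1\) unless it is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For \(S=1\) we have \(\sigma=20e^{8y/3}+10e^{-4y/3}\), and \(e^x\ge1+x\)
gives (a). The function \(S(y,z)\) is a sum of exponentials, hence convex.
Using \(\sinh^2z=e^{4y}S^2-1\) we obtain
\[
 S''+5qS'\ge S_yY-S_z\gamma z
 =\bigl(10e^{8y/3}(S^2+S)-15e^{-4y/3}\bigr)(S-1).
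\]
As \(e^{-4y}\le S^2\), the first factor on the right is at least
\(5e^{8y/3}S(2-S)>0\). So (b) is the strong maximum principle
\cite[Chapter~1]{PW} for \(S-1\).
\end{proof}

\begin{lemma}[Reflection]\label{lem:reflection}
Suppose that a solution of Lemma~\ref{lem:germ} with \(\mu>0\) has
\(q=y'=z=0\) at \(t=T\). Then it extends to a smooth \(SU(3)\)-invariant
Einstein metric on \(S^7\). The singular orbits are at distance \(2T\), and the
antipodal map is an isometry that exchanges them.
\end{lemma}

\begin{proof}
The substitution \((t,\rho,y,z)\mapsto(2T-t,\rho,y,-z)\) preserves
\eqref{eq:einstein} and fixes the Cauchy data at \(T\). Hence the solution
extends to \((0,2T)\), with \(f_1(2T-t)=f_2(t)\) and \(f_3(2T-t)=f_3(t)\).
Identify the regular part of \(S^7\) with \((0,2T)\times SU(3)/T^2\) by
parametrizing the arc of the Weyl chamber with constant speed. The antipodal
map acts by \(t\mapsto2T-t\) combined with the longest Weyl element, which
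exchanges \(\mathfrak m_1\) with \(\mathfrak m_2\) and preserves
\(\mathfrak m_3\). It is therefore an isometry. The metric is smooth at the
first singular orbit by Lemma~\ref{lem:germ}, and hence also at the second.
\end{proof}

\section{The Ricci-flat threshold}

In this section \(\Lambda=0\), and we scale so that \(b=1\). Then \(E=30q^2\),
and \(q\) is nonincreasing, with \(q\to\infty\) as \(t\downarrow0\). We sort the
parameters \(\beta\) by their behavior at the ridge:
\begin{align*}
 A&=\{\beta\in\mathbb R:\ S>1\text{ at some time at which }q>0\},\\
 B&=\{\beta<0:\ \text{for some }t_1,\ q(t_1)<1
      \text{ and }S<1\text{ on }(0,t_1]\}.
\end{align*}

\subsection{The two sides}

\begin{lemma}\label{lem:sides}
The sets \(A\) and \(B\) are open and disjoint. Moreover \(0\in A\) and
\(B\ne\emptyset\).
\end{lemma}

\begin{proof}
In the variables of Lemma~\ref{lem:germ},
\begin{equation}\label{eq:S}
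 S=e^{-2\delta}+\mu t^2e^{2a-2m-\delta}.
\end{equation}
Thus \((1-S)/t\) extends continuously to \(t=0\), jointly with the parameters,
and has the value \(2k\) there. For \(k>0\), the condition that \(S<1\) on
\((0,t_1]\) is therefore open. Hence \(A\) and \(B\) are open. When \(0<q<1\) we
have \(\sigma\le E<30\), so \(S\ne1\) by Lemma~\ref{lem:ridge}(a). Hence the
sets are disjoint. For \(\beta=0\), uniqueness gives \(\delta\equiv0\), so
\(S>1\) and \(0\in A\).

To find a point of \(B\), consider \((k,\mu,\Lambda)=(1,0,0)\). Then
\(m\equiv0\), and with \(x=t^2e^{2a}\) the system \eqref{eq:germ} reduces to
\[
 \ddot x=2-2\sinh^2\delta,\qquad \frac{d}{dt}(x\dot\delta)=\sinh2\delta,
 \qquad H=\dot x/x .
\]
In particular \(\delta\) is positive and increasing. Suppose that
\(\dot x\ge0\) on the whole interval of existence. Then
\[
 \dot x\le2t,\qquad \int_0^t\sinh^2\delta\le t,\qquad
 x\dot\delta\le\int_0^t(1+2\sinh^2\delta)\le3t,
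\]
so the solution exists for all \(t\). For \(t\ge1\) we get
\(t^2\dot\delta\ge x\dot\delta\ge(t-1)\sinh2\delta(1)\). Thus
\(\delta\to\infty\), contradicting the integral bound.

So \(H(t_1)<0\) for some \(t_1\), while \(S=e^{-2\delta}<1\) on \((0,t_1]\).
Both properties persist for \(k=1\) and small \(\mu>0\), and both are invariant
under homotheties. Hence \(\beta=-1/(2\sqrt\mu)\) lies in \(B\).
\end{proof}

\subsection{The threshold and its limit}

\begin{proposition}[Threshold]\label{prop:threshold}
The number \(c_*=\sup B\) is negative. The solution \(g_*\) with \(\beta=c_*\)
exists for all \(t>0\), satisfies \(S<1\) and \(q\ge1\), and has
\((X,q)\to(0,1)\) as \(t\to\infty\). Thus \(g_*\) is complete and asymptotic to
\(dr^2+r^2h_2\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sides}, \(c_*<0\) and \(c_*\notin A\cup B\). As
\(c_*\notin A\), we have \(S\le1\) while \(q>0\). Since \(S<1\) for small \(t\),
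Lemma~\ref{lem:ridge}(b) improves this to \(S<1\). As \(c_*\notin B\), it
follows that \(q\ge1\), and hence \(S<1\), on the whole interval of existence.

Put \(s=0\) at any positive time. For \(s\ge0\) we have \(1\le q\le q(0)\) and
\(\sigma\le E\le E(0)\), and \eqref{eq:energy} gives
\(\int\kappa\,ds\le E(0)/10\). So on bounded \(s\)-intervals \(y\) and \(z\) are
bounded, and then so is \(\kappa=E-\sigma\). The solution therefore exists for
all \(s\ge0\), and \(t=\int\rho\,ds\to\infty\).

We claim that it is bounded. By \eqref{eq:potential} and \(S\le1\),
\[
 2Y+\sigma=5e^{8y/3}(1+3S-2S^2)+20e^{-4y/3}\ge5e^{8y/3}.
\]
Since \(\sigma\le E(0)\), there is \(y_0\) such that \(Y\ge1\) whenever
\(y\ge y_0\). Suppose that \(y>y_0\) and \(y'>0\) at some time. From then on
\(y'\) stays positive, because \(y''\ge1\) at a first zero. Consequently
\(y''\ge1-5q(0)y'\), so \(\liminf y'>0\). This contradicts
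\(\int\kappa<\infty\). Hence \(y\) is bounded above. The inequality
\(\cosh z\le e^{2y}\) now bounds \(y\) from below and bounds \(z\). Finally
\(\kappa=E-\sigma\) is bounded.

The limit set of \((X,q)\) is therefore nonempty, compact and invariant, and
\(E\) is constant on it. There \(\kappa=0\) by \eqref{eq:energy}, so
\(Y=\gamma z=0\). Since \(S\le1\), we have \(\gamma>0\) and thus \(z=0\). For
\(z=0\) we have \(Y=\frac52e^{8y/3}(1-S)(2-S)\), so \(S=1\) and \(y=0\). Hence
\(X\to0\) and \(\dot\rho=q\to1\).
\end{proof}

\section{Passing the threshold cone}

We now allow \(\Lambda\ge0\) and study the solutions of Lemma~\ref{lem:germ}
once they are close to \(X=0\).

\subsection{The oscillating variable}

Put \(\zeta=z'+(\frac52+i\omega)z\), so that \(|\zeta|\) is comparable to
\(|z|+|z'|\). Because \(\frac{25}4+\omega^2=10\), the equation for \(z\) becomes
\begin{equation}\label{eq:zeta}
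 \zeta'=\bigl(-\tfrac52+i\omega\bigr)\zeta+5(1-q)z'+(10-\gamma)z .
\end{equation}
Along a given solution this equation is real-linear and homogeneous in
\(\zeta\). Moreover \(z\not\equiv0\), since \(z\to-\infty\) at the singular
orbit. So \(\zeta\) never vanishes, and it has a continuous argument
\(\theta\), the Pr\"ufer angle. Note that \(z=0\) exactly when
\(\theta\in\pi\mathbb Z\).

The quotients \(z/\zeta\) and \(z'/\zeta\) are smooth \(\pi\)-periodic functions
of \(\theta\). Dividing \eqref{eq:zeta} by \(\zeta\) gives, for \(|X|\le1\),
\begin{gather}
 (\log|\zeta|)'\le-\tfrac52+C(|1-q|+|X|),\label{eq:modulus}\\
 \theta'=\omega q+\Phi(X,q,\theta),\qquad |\Phi|\le C(|1-q|+|X|),
 \label{eq:angle}
\end{gather}
where \(\Phi\) is smooth and \(\pi\)-periodic in \(\theta\).

\subsection{Solutions that leave and solutions that stay}

The next lemma contains all the estimates near the cone. The constants \(C\)
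do not depend on the solution, on \(\eps\), or on \(\eta\).

\begin{lemma}[Passage]\label{lem:passage}
For every sufficiently small \(\eps>0\) there is \(\eta\in(0,\eps)\) with the
following property. Consider a solution with \(\Lambda\ge0\), \(|X|<\eta\) and
\(q>0\) at \(s=0\). Let \(\ell\in(0,\infty]\) be the first value of \(s\) at
which \(|y|=\eps\) or \(q=0\). Then the solution exists and satisfies
\(|X|\le C\eps\) up to \(\ell\), and \(\ell<\infty\) if \(\Lambda>0\). If
\(\ell<\infty\), the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(|y(\ell)|=\eps\), then \(y(\ell)y'(\ell)>0\).
\item If \(\Lambda=0\), then \(|y(\ell)|=\eps\) and \(0<q(\ell)<1\).
\item If \(y'(\ell)=0\), then \(q(\ell)=0\), and on \([0,\ell]\)
\[
 |X|\le Ce^{-s},\qquad |1-q|\le C(e^{-s}+e^{s-\ell}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Up to \(\ell\) we have \(E\le E(0)\le30+C\eta^2\) and \(0\le q\le2\). As long as
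\(|z|\le\sqrt\eps\), the expansion \eqref{eq:taylor} then gives
\(\kappa+9z^2\le7y^2+C\eta^2\). By continuity \(|X|\le C\eps\) up to \(\ell\). In
particular \((X,q)\) stays in a compact set.

From \(q'\le-\lambda\) and from \eqref{eq:energy} we get
\begin{equation}\label{eq:q}
 \int_0^\ell\lambda\,ds\le2,\qquad
 |1-q|\le|1-q^2|\le\lambda+C|X|^2 .
\end{equation}
If \(\Lambda>0\), then \(\lambda\) is positive and nondecreasing, so
\(\ell<\infty\). For small \(\eps\), \eqref{eq:modulus} now gives
\((\log|\zeta|)'\le-2+C\lambda\). Therefore
\begin{equation}\label{eq:z}
 |z|+|z'|\le C\eta e^{-2s}.
\end{equation}

(a) Since \(|y|<\eps\) before \(\ell\), we have \(yy'\ge0\) at \(\ell\). If
\(y'(\ell)=0\), then \(yy''=yY=5\eps^2+O(\eps^3)>0\) there. So \(|y|\) has a
strict local minimum at \(\ell\), which is impossible.

(b) Here \(q=\sqrt{E/30}\) stays close to \(1\), so \(q(\ell)>0\) and
\(|y(\ell)|=\eps\). Suppose that \(q(\ell)\ge1\). Then \(q\ge1\) throughout, and
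\(10\int_0^\ell\kappa\le E(0)-30\le C\eta^2\). As \(y''\) is bounded,
integrating \((y'^3)'=3y'^2y''\) gives \(|y'(\ell)|^3\le C\eta^2\). Together
with \eqref{eq:z} this yields
\[
 30\le E(\ell)=\sigma(\pm\eps,0)+O(\eta).
\]
But \(\sigma(\pm\eps,0)<30\) by \eqref{eq:taylor}. This is a contradiction once
\(\eta\) is small in terms of \(\eps\).

(c) By (a), \(q(\ell)=0\). By \eqref{eq:taylor} and \eqref{eq:z}, we have
\(\pm Y\ge4|y|-C_1e^{-4s}\) wherever \(\pm y>0\), with a universal constant
\(C_1\ge1\). We compare \(y\) with
\[
 \phi(s)=C_1\frac{\cosh(\ell-s)}{\cosh\ell}.
\]
This function satisfies \(\phi''=\phi\), \(\phi'\le0\), \(\phi'(\ell)=0\) and
\(\frac12C_1e^{-s}\le\phi\le2C_1e^{-s}\). Suppose that \(\pm y-\phi\) has a
positive maximum on \([0,\ell]\). It is not attained at \(0\). At the maximum we
therefore have \(\pm y'=\phi'\le0\) and \(\pm y''\le\phi''\). This holds also at
the endpoint \(\ell\), because \(y'(\ell)=\phi'(\ell)=0\). On the other hand,
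\(q\ge0\) gives
\[
 \pm y''=-5q\phi'\pm Y>4\phi-C_1e^{-4s}\ge\phi''.
\]
This contradiction shows that \(|y|\le\phi\le Ce^{-s}\).

It follows that \(|Y|\le Ce^{-s}\). By \eqref{eq:q} we have
\(q\ge\frac45-\lambda\), so
\begin{equation}\label{eq:friction}
 \int_u^sq\ge\tfrac45(s-u)-2\qquad(0\le u\le s\le\ell).
\end{equation}
Variation of constants in \((y')'+5qy'=Y\) now gives
\[
 |y'(s)|\le Ce^{-4s}+C\int_0^se^{-4(s-u)}e^{-u}\,du\le Ce^{-s}.
\]
Finally \((\log\lambda)'=2q\) and \(\lambda(\ell)=E(\ell)/30\le2\). So
\eqref{eq:friction} gives \(\lambda\le Ce^{s-\ell}\), and the bound on
\(|1-q|\) follows from \eqref{eq:q}.
\end{proof}

\subsection{The two exits}

For \(\Lambda=0\) we have \(q=\sqrt{E/30}\) near the cone. So \(X\) solves an
analytic autonomous system on a neighborhood of \(0\in\mathbb R^4\), with
linearization
\[
 y''+5y'-5y=0,\qquad z''+5z'+10z=0 .
\]
The exponents are \(\frac12(-5\pm3\sqrt5)\) and \(-\frac52\pm i\omega\). One is
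positive and the other three have negative real part. The analytic stable
manifold theorem (\cite[Chapter~13, Theorem~4.1]{CL}; see also \cite{CS})
therefore provides a neighborhood \(U\) of \(0\) and an analytic function
\(\alpha\) on a smaller neighborhood \(U'\) with the following property. An orbit
starting in \(U'\) converges to \(0\) if \(\alpha=0\) at its initial point, and it
leaves \(U\) otherwise. We fix \(\eps\) and \(\eta\) as in
Lemma~\ref{lem:passage}, with \(\eps\) so small that the ball \(|X|\le C\eps\)
lies in \(U'\).

For \(b\ge0\) let \(\hat g_{b,\beta}\) be the solution with singular data
\((1,\beta)\) and \(\Lambda=6b^2\). Then \(\hat g_{0,c_*}=g_*\). For \(b>0\) the
metric \(b^2\hat g_{b,\beta}\) has Einstein constant \(6\) and singular data
\((b,\beta)\). Choose \(t_0\) such that \(|X|<\eta\) along \(g_*\) for all
\(t\ge t_0\). On every \(\hat g_{b,\beta}\) we put \(s=0\) at \(t=t_0\). By
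Lemma~\ref{lem:germ}, the state at \(s=0\) depends analytically on
\((b,\beta)\), and Lemma~\ref{lem:passage} applies for \((b,\beta)\) near
\((0,c_*)\).

\begin{proposition}\label{prop:exits}
There are \(\beta^-<c_*<\beta^+\), arbitrarily close to \(c_*\), such that for
\(b=0\) the following holds. The time \(\ell\) is finite for all
\(\beta\in[\beta^-,\beta^+]\setminus\{c_*\}\). Moreover \(y(\ell)=\eps\) at
\(\beta^-\) and \(y(\ell)=-\eps\) at \(\beta^+\).
\end{proposition}

\begin{proof}
If \(X\to0\), then \(q\) decreases to \(1\), so \(\beta\notin B\). Since \(B\)
accumulates at \(c_*\), the analytic function \(\beta\mapsto\alpha(X(0))\) does
not vanish identically near \(c_*\). Hence it is nonzero for all
\(\beta\ne c_*\) close to \(c_*\). These orbits leave \(U\), so \(\ell<\infty\),
and \(y(\ell)=\pm\eps\) by Lemma~\ref{lem:passage}(b).

If \(y(\ell)=-\eps\), then \(S(\ell)>1\) and \(\beta\in A\). If \(y(\ell)=\eps\),
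then \(S(\ell)<1\), because \(|z|\le C\eps\). For \(\beta\) close to \(c_*\) we
also have \(S<1\) for \(0<t\le t_0\), as this is an open condition satisfied by
\(g_*\). Since \(S<2\) for \(0\le s\le\ell\), Lemma~\ref{lem:ridge}(b) gives
\(S<1\) on this interval too. As \(q(\ell)<1\), we conclude that \(\beta\in B\).
Now take \(\beta^-\in B\) and \(\beta^+>c_*=\sup B\), both close to \(c_*\).
\end{proof}

\begin{remark}[The definition of the threshold]\label{rem:threshold}
Let \(\tilde c\) be the left endpoint of the component of \(A\) containing
\(0\). This is the number denoted by \(c_*\) in \cite{Siffert}. Lemma~6.1 of
that paper asserts that the side of exit changes at \(\tilde c\). By the
argument just given, the parameters slightly below \(\tilde c\) then lie in
\(B\), so that \(\tilde c=\sup B\). In \cite{Siffert} the change of side is
deduced from the maximality of the component. This does not seem to exclude
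that \(A\) resumes just below \(\tilde c\). Starting from \(\sup B\) makes that
step unnecessary. We have no independent proof that \(\tilde c=\sup B\), and we
do not claim that only one parameter leads to the cone.
\end{remark}

\section{Closing the metric}

Choose \(\beta^\pm\) as in Proposition~\ref{prop:exits} and \(b_0>0\) such that
Lemma~\ref{lem:passage} applies on
\(\mathcal R=[0,b_0]\times[\beta^-,\beta^+]\). Choose the initial angle
\(\theta(0)\) continuously on \(\mathcal R\). On
\(\mathcal R\setminus\{(0,c_*)\}\) the time \(\ell\) is finite, and we define
\[
 G(b,\beta)=y'(\ell),\qquad \Theta(b,\beta)=\theta(\ell).
\]
Both stopping conditions are met transversally. For \(|y|=\eps\) this is
Lemma~\ref{lem:passage}(a), and at \(q=0\) we have \(q'\le-E/30<0\). Hence
\(\ell\), \(G\) and \(\Theta\) are continuous on
\(\mathcal R\setminus\{(0,c_*)\}\). By Proposition~\ref{prop:exits} and
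Lemma~\ref{lem:passage}(a), after decreasing \(b_0\),
\begin{equation}\label{eq:signs}
 G(b,\beta^-)>0>G(b,\beta^+)\quad(0\le b\le b_0),\qquad
 G(0,\beta)\ne0\quad(\beta\ne c_*).
\end{equation}
If \(G=0\) and \(\Theta\in\pi\mathbb Z\), then \(q=y'=z=0\) at \(\ell\), and the
metric closes by Lemma~\ref{lem:reflection}.

For \(b>0\) put \(R=\Theta-\omega\log(1/b)\). Along \(\hat g_{b,\beta}\) we have
\(\lambda=b^2\rho^2\) and \((\log\rho)'=q\). Integrating \eqref{eq:angle}
therefore gives the exact formula
\begin{equation}\label{eq:phase}
 R=\theta(0)-\omega\log\rho(0)+\frac\omega2\log\lambda(\ell)
   +\int_0^\ell\Phi\,ds .
\end{equation}
At a zero of \(G\), Lemma~\ref{lem:passage}(c) shows that
\(\lambda(\ell)=E(\ell)/30\in[\frac12,2]\) and
\begin{equation}\label{eq:dominated}
 |\Phi|\le C(e^{-s}+e^{s-\ell}).
\end{equation}
Consequently there is a constant \(C_0\) such that \(|R|\le C_0\) at every zero
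of \(G\).

\begin{proposition}[Existence and quantization]\label{prop:closing}
For every large integer \(n\) there is \((b_n,\beta_n)\in\mathcal R\) with
\(G=0\) and \(\Theta=n\pi\). These points satisfy
Theorem~\ref{thm:main}\textup{(i)}. At the corresponding times \(\ell_n\) we
have \(X\to0\) and \(\lambda\to1\).
\end{proposition}

\begin{proof}
\emph{Step 1: existence.}
Let \(\bar R=\max\{-C_0,\min\{R,C_0\}\}\), and consider the rectangle
\[
 \Bigl|\omega\log\frac1b-n\pi\Bigr|\le C_0+1,\qquad
 \beta^-\le\beta\le\beta^+ .
\]
It lies in \(\mathcal R\) for large \(n\). The continuous function
\(F=\omega\log(1/b)-n\pi+\bar R\) has opposite signs on the two sides on which
\(b\) is constant. By \eqref{eq:signs}, \(G\) has opposite signs on the other
two sides. The Poincar\'e--Miranda theorem gives a common zero
\((b_n,\beta_n)\). There \(\bar R=R\), because \(G=0\), and so \(\Theta=n\pi\).
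Clearly \(b_n\to0\). The second part of \eqref{eq:signs} and the continuity of
\(G\) force \(\beta_n\to c_*\).

\emph{Step 2: the phase.}
We show that \(R(b_n,\beta_n)\) converges. Since
\(\lambda(0)=b_n^2\rho(0)^2\to0\), \((\log\lambda)'\le4\) and
\(\lambda(\ell_n)\ge\frac12\), we have \(\ell_n\to\infty\). By
Lemma~\ref{lem:passage}(c), \(X(\ell_n)\to0\), and thus
\(\lambda(\ell_n)\to1\). So the first three terms in \eqref{eq:phase} converge.

Split the integral at \(\ell_n/2\). The triple \((X,q,\theta)\) solves the
smooth autonomous system \eqref{eq:particle}, \eqref{eq:angle}. Its value at
\(s=0\) converges to that of \(g_*\). Hence \(\Phi(s)\) converges for each fixed
\(s\ge0\). By periodicity, \((X,q,\theta-n\pi)\) solves the same system. Its value
at \(\ell_n\) converges to \((0,0,0)\), which lies over the sine cone. Hence
\(\Phi(\ell_n-u)\) converges for each fixed \(u\ge0\). By
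\eqref{eq:dominated}, the two halves of the integrand are bounded by
\(Ce^{-s}\) and \(Ce^{-u}\), respectively. Dominated convergence applies to both.

Thus \(R(b_n,\beta_n)\) has a limit, which we call \(-\theta_*\). Then
\(\omega\log(1/b_n)=n\pi+\theta_*+o(1)\), and so
\(b_{n+1}/b_n\to e^{-\pi/\omega}=e^{-2\pi/\sqrt{15}}\).
\end{proof}

\section{Geometry of the sequence}

Let \(g_n\) be the metric on \(S^7\) obtained from
\(b_n^2\hat g_{b_n,\beta_n}\) by Lemma~\ref{lem:reflection}. It satisfies
\(\Ric(g_n)=6g_n\). Let \(2T_n\) be the distance between its singular orbits.

\begin{proposition}[The two limits]\label{prop:limits}
Parts \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
For \(g_n\) we have \(\lambda=\rho^2\). By Proposition~\ref{prop:closing}, the
Cauchy data of \(g_n\) at \(T_n\) converge to those of
\(dt^2+\sin^2t\,h_2\) at \(\pi/2\). By smooth dependence in
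\eqref{eq:einstein}, the functions \(f_i(T_n+\cdot)\) converge smoothly on
compact subsets of \((-\pi/2,\pi/2)\) to the corresponding functions of the
sine cone. As \(f_1(0)=0\), this forces \(\liminf T_n\ge\pi/2\). Myers' theorem
gives \(2T_n\le\pi\). Hence \(T_n\to\pi/2\), and (iii) follows.

On the region \(t\le T_n/b_n\) of \(M_*\), the metric \(b_n^{-2}g_n\) equals
\(\hat g_{b_n,\beta_n}\). These regions exhaust \(M_*\), and
\((b_n,\beta_n)\to(0,c_*)\). By Lemma~\ref{lem:germ} the metrics converge to
\(g_*\) smoothly on compact sets. The group is transitive on each singular
orbit and the antipodal map exchanges the two, so (ii) holds for all base
points.
\end{proof}

\begin{proposition}[Curvature]\label{prop:curvature}
Parts \textup{(iv)} and \textup{(v)} of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Part (v) follows from \eqref{eq:K}, part (i) and the reflection symmetry.

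The curvature of \eqref{eq:metric} is a smooth function of the \(f_i\) and
their first two derivatives. For an Einstein metric these are determined by
\((\rho,X,q)\), through \eqref{eq:particle} and \eqref{eq:energy}. By scaling,
\(\rho^2|\Rm|\) is therefore a continuous function of \((X,q)\). So
Lemma~\ref{lem:passage} gives \(|\Rm|\le C\rho^{-2}\) on
\(\hat g_{b_n,\beta_n}\), from \(t_0\) up to the middle orbit. The same bound
holds on \(g_*\) for \(t\ge t_0\).

On these ranges \(\rho\) increases, and along \(g_*\) it tends to infinity.
Hence the curvature beyond \(t=t_1\) is uniformly small when \(t_1\) and then
\(n\) are large. On \(t\le t_1\) the metrics converge smoothly. Using the
reflection for the second half, we obtain
\[
 b_n^2\sup_{S^7}|\Rm(g_n)|\longrightarrow\sup_{M_*}|\Rm(g_*)|<\infty .
\]
The limit is positive by \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
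Propositions~\ref{prop:threshold}, \ref{prop:closing}, \ref{prop:limits}
and~\ref{prop:curvature} prove everything except that the metrics are
distinct. By (i) and (iv),
\[
 \frac{\sup|\Rm(g_{n+1})|}{\sup|\Rm(g_n)|}\longrightarrow
 e^{4\pi/\sqrt{15}}>1 .
\]
So the isometry invariant \(\sup|\Rm(g_n)|\) is strictly increasing from some
index \(n_0\) on, and the metrics \(g_n\) with \(n\ge n_0\) are pairwise
non-isometric.
\end{proof}

\end{document}
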